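\documentclass[11pt]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}

\title{Equivalence of Massive Gravity and Einstein Gravity without Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For one choice of its parameters, ghost-free massive gravity with a de Sitter reference metric is known to reproduce the flat Friedmann equations of Einstein gravity with a modified Newton constant. We extend this equivalence to a family of spacetimes that depends on an arbitrary function of four variables and needs no symmetry. These spacetimes are hypersurfaces of five-dimensional Minkowski space, and the Stueckelberg fields are their Gauss map. On them the Stueckelberg equations hold identically for all parameter values, and the metric equation becomes algebraic in the extrinsic curvature. We also determine the limits of the equivalence for a perfect fluid. In a closed universe whose flow is irrotational, or whose spatial gradients obey an explicit bound, the common solutions of the two theories are exactly the conformally flat ones. Finally, whenever the theory has a de Sitter vacuum obeying the strict Higuchi bound, we give an explicit closed universe that is causally geodesically complete, has $0<p<\rho$, and has no Killing vector on any open set.\\

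Pacs No: 04.50.Kd, 04.20.Jb, 98.80.Jk.
\end{abstract}
\maketitle

\section{Introduction}

The linear theory of a massive graviton goes back to Fierz and Pauli \cite{FP}, and its generic nonlinear completions contain the Boulware--Deser ghost \cite{BD}. The potential of de Rham, Gabadadze and Tolley (dRGT) \cite{dRGT} removes this ghost for any reference metric \cite{HRS}. A Minkowski reference metric admits no expanding flat Friedmann--Lema\^{\i}tre--Robertson--Walker (FLRW) solution \cite{DAmico}. A de Sitter reference metric admits FLRW solutions of every spatial curvature \cite{LN1,FT}, and these come in two kinds.

On the self-accelerating branches the mass term acts as a cosmological constant and Newton's constant is unchanged. Exact inhomogeneous solutions of this kind are known \cite{GHW,KSYY,Volkov}, but around the FLRW solutions three of the five graviton modes lose their kinetic terms \cite{GLM}. On the normal branch the mass term evolves with the matter. Langlois and Naruko found its FLRW solutions \cite{LN1}, including closed bounces with ordinary matter \cite{LN2}, and Fasiello and Tolley derived its Higuchi bound \cite{FT}. Pan and Chakraborty \cite{PC} showed that for $\alpha_3=-1/2$, $\alpha_4=1/8$ the flat Friedmann equations on this branch are those of Einstein gravity with a rescaled Newton constant and a cosmological constant. All of these normal-branch results assume a homogeneous and isotropic background.

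In the present work we identify the geometric reason for this equivalence, namely that the two metrics share one spin connection, and we remove the symmetry assumption. The closest ideas come from the search for partially massless gravity \cite{dRRP}. The authors of Ref.~\cite{dRHRT} wrote the candidate theory in terms of the difference of the two spin connections and noted that it leaves the FLRW scale factor arbitrary. Deser, Sandora and Waldron \cite{DSW} showed that its scalar constraint is quadratic in that difference. A spherical solution with one arbitrary function of advanced time is known in the bimetric version \cite{Kocic}. The hypersurface geometry that we use is classical \cite{Thomas,Ferus,Reilly}, as are the conformally flat fluids \cite{Stephani}. To our knowledge, their use to solve the dRGT equations, and the rigidity theorem below, are new.

Section II fixes the field equations. Section III constructs the exact solutions for all parameter values. Section IV proves the equivalence with Einstein gravity, and Section V determines its limits for perfect fluids. Section VI gives a singularity-free universe without symmetry. Section VII summarizes the results and the questions left open.

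\section{Basic equations for massive gravity}

Let $f_{\mu\nu}$ be the pull-back, by the four Stueckelberg fields, of the de Sitter metric with Hubble rate $H_c$. Choosing these fields is locally the same as choosing a metric $f$ of constant curvature $H_c^2$. Let $S=\sqrt{g^{-1}f}$ be the principal root. It is symmetric with respect to $g$, and its eigenvalues have positive real part. We call such a tensor \emph{admissible}. All fields are smooth, and spacetime is oriented and time-oriented.

With $\mathcal E_n$ the elementary symmetric polynomials, the action is
\begin{equation}
I=\frac1{16\pi G}\int d^4x\sqrt{-g}\,\Big[R-2m_g^2\sum_{n=0}^4\beta_n\mathcal E_n(S)\Big]+I_{\rm matter},
\end{equation}
where matter couples only to $g$, and $\beta_4$ does not enter the field equations. In the parameters of Ref.~\cite{PC},
\begin{equation}
\begin{aligned}
\beta_0&=-6(1+2\alpha_3+2\alpha_4),&\qquad \beta_1&=3(1+3\alpha_3+4\alpha_4),\\
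\beta_2&=-(1+6\alpha_3+12\alpha_4),& \beta_3&=3(\alpha_3+4\alpha_4).
\end{aligned}
\end{equation}
Define $Y_n=\sum_{k=0}^n(-1)^k\mathcal E_{n-k}(S)S^k$. If $S$ is diagonal, each eigenvalue of $Y_n$ is $\mathcal E_n$ of the other three eigenvalues of $S$. With $\cG$ the Einstein tensor, the metric and Stueckelberg equations read
\begin{align}
\cG^\mu{}_\nu+m_g^2\sum_{n=0}^3\beta_n(Y_n)^\mu{}_\nu&=8\pi G\,T^\mu{}_\nu,\label{field}\\
\sum_{n=1}^3\beta_n\nabla_\mu (Y_n)^\mu{}_\nu&=0.\label{stu}
\end{align}

We shall use the polynomial
\begin{equation}
F(\xi)=3H_c^2\xi^2-m_g^2\left(\beta_0+3\beta_1\xi+3\beta_2\xi^2+\beta_3\xi^3\right).
\end{equation}
For FLRW metrics on the normal branch, $\xi$ is the ratio of the two scale factors and $8\pi G\rho=F(\xi)$. The strict Higuchi bound of Ref.~\cite{FT} is $F'(\xi)<0$.

Let $e^a$ be an orthonormal coframe of $g$, with connection $\omega^{ab}$, covariant exterior derivative $\cD$ and curvature $R^{ab}$. Then $f^a=S^a{}_be^b$ is an orthonormal coframe of $f$. The equation $\cD f^a=0$ is the Codazzi equation $\nabla_{[c}S^a{}_{b]}=0$. It says that the Levi-Civita connection $\omega_f$ of the coframe $f^a$ equals $\omega$.

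\section{Massive gravity on hypersurfaces of Minkowski space}

\noindent\textbf{Theorem 1.} \emph{Let $S$ be admissible for $g$, and put $f=g(S\cdot,S\cdot)$. The following conditions are locally equivalent.}
\begin{enumerate}
\item[(i)] \emph{The curvature of $g$ is}
\begin{equation}
R^{ab}=H_c^2\,f^a\wedge f^b .\label{gauss}
\end{equation}
\item[(ii)] \emph{The metric $f$ has constant curvature $H_c^2$, and $\cD f^a=0$.}
\item[(iii)] \emph{The metric $f$ has constant curvature $H_c^2$, and for some function $\chi$}
\begin{equation}
(S^{-1})^\mu{}_\nu=\chi\,\delta^\mu_\nu+H_c^{-2}f^{\mu\alpha}\nabla^f_\alpha\nabla^f_\nu\chi,\qquad g=f(S^{-1}\cdot,S^{-1}\cdot).\label{support}
\end{equation}
\end{enumerate}
\emph{When they hold, Eq.~\eqref{stu} is satisfied for all $\beta_n$, and Eq.~\eqref{field} becomes}
\begin{equation}
8\pi G\,T=m_g^2\beta_0+m_g^2\beta_1Y_1+(m_g^2\beta_2-H_c^2)\,Y_2+m_g^2\beta_3Y_3 .\label{alg}
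\end{equation}

\noindent\emph{Proof.} (i)$\Rightarrow$(ii). This is Thomas's argument \cite{Thomas}. Put $\tau^a=\cD f^a$. The Bianchi identity gives $\tau^a\wedge f^b=\tau^b\wedge f^a$. In this paragraph repeated indices are not summed. Wedging with $f^a$ gives $\tau^a\wedge f^a\wedge f^b=0$ for all $b$, so $\tau^a=\lambda_a\wedge f^a$ for some one-forms $\lambda_a$. Then $(\lambda_a+\lambda_b)\wedge f^a\wedge f^b=0$. Hence the $f^c$ components of $\lambda_a$ and $\lambda_b$ are opposite whenever $a,b,c$ are distinct. Three values of $a$ differ from $c$, so these components all vanish and $\tau^a=0$. Thus $\omega_f=\omega$, and Eq.~\eqref{gauss} states that $f$ has constant curvature $H_c^2$.

(ii)$\Rightarrow$(i). Equal connections have equal curvature forms.

(ii)$\Rightarrow$(iii). Write $f=H_c^{-2}\,d\mathsf n\cdot d\mathsf n$, where $\mathsf n$ takes values in the hyperboloid $\mathsf n\cdot\mathsf n=1$ of $\mathbb R^{1,4}$. Its tangent frame $E_a$ satisfies
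\[
d\mathsf n=H_cf^aE_a,\qquad dE_a=\omega^b{}_aE_b-H_cf_a\mathsf n .
\]
Therefore $d(e^aE_a)=(\cD e^a)E_a+H_c\,e^a\wedge f_a\,\mathsf n$, which vanishes because $S$ is symmetric. So $e^aE_a=dX$ locally. Put $\chi=H_cX\cdot\mathsf n$ and $d\chi=\chi_af^a$. Since $\mathsf n\cdot dX=0$, we find $X=H_c^{-1}\chi\,\mathsf n+H_c^{-2}\chi^aE_a$. Differentiating gives
\begin{equation}
e^a=\chi f^a+H_c^{-2}\cD_f\chi^a ,\label{ea}
\end{equation}
where $\cD_f$ is built from $\omega_f$. This is Eq.~\eqref{support}.

(iii)$\Rightarrow$(ii). Equation \eqref{ea} gives $\cD_fe^a=d\chi\wedge f^a+f^a\wedge f_b\chi^b=0$. Hence $\omega_f=\omega$.

For the last assertion, write
\[
(Y_n)^a{}_b=\frac1{n!}\,\delta^{a\,a_1\dots a_n}_{b\,b_1\dots b_n}\,S^{b_1}{}_{a_1}\cdots S^{b_n}{}_{a_n}.
\]
The Codazzi equation makes its divergence vanish term by term \cite{Reilly}. Contracting Eq.~\eqref{gauss} gives the Ricci tensor $H_c^2(\mathcal E_1S-S^2)$, and so
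\begin{equation}
\cG=-H_c^2\,Y_2(S).\label{GY}
\end{equation}
Substitution in Eq.~\eqref{field} gives Eq.~\eqref{alg}. \hfill$\square$

\medskip
We call these solutions the \emph{Gauss sector}. The proof shows that $g=dX\cdot dX$ is the metric of a hypersurface of $\mathbb R^{1,4}$, with shape operator $H_cS$ and support function $\chi/H_c$. The Stueckelberg fields are its unit normal $\mathsf n$. Conversely, every timelike hypersurface with admissible shape operator satisfies Eq.~\eqref{gauss}, which is its Gauss equation. The representation \eqref{support} of a Codazzi tensor is that of Ferus \cite{Ferus}.

Any function $\chi$ on de Sitter space for which Eq.~\eqref{support} is admissible thus gives an exact solution, with the conserved stress tensor \eqref{alg}. This freedom is not a coordinate freedom. Equation \eqref{gauss} determines the admissible $S$ from $g$ \cite{Thomas}. It therefore determines $f$, and it determines $\chi$ up to the five constants of a translation of $X$.

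\section{Equivalence with Einstein gravity: inhomogeneous solutions}

\subsection{When the matter is arbitrary}

The conditions $\beta_1=\beta_3=0$ give $\alpha_3=-1/2$ and $\alpha_4=1/8$, so that $\beta_0=-3/2$ and $\beta_2=1/2$. For $m_g^2\ne2H_c^2$, consider the Einstein equations
\begin{equation}
\cG^\mu{}_\nu-\Lambda\delta^\mu_\nu=8\pi G_mT^\mu{}_\nu,\qquad
G_m=\frac{G}{1-m_g^2/2H_c^2},\qquad \Lambda=\frac{3m_g^2}{2-m_g^2/H_c^2}.\label{einstein}
\end{equation}
The constants are those of Ref.~\cite{PC}, and the cosmological constant is $-\Lambda$.

\medskip
\noindent\textbf{Theorem 2.} \emph{Let $\alpha_3=-1/2$, $\alpha_4=1/8$ and $m_g^2\neq2H_c^2$. Every solution of Eq.~\eqref{einstein} whose curvature has the form \eqref{gauss}, with $S$ admissible, solves massive gravity with the same metric and matter fields. Conversely, every solution of massive gravity in the Gauss sector solves Eq.~\eqref{einstein}. For no other $(\alpha_3,\alpha_4)$ does the whole Gauss sector obey Einstein equations with fixed constants.}

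\medskip
\noindent\emph{Proof.} By Eq.~\eqref{GY}, Eq.~\eqref{alg} becomes $8\pi GT=(1-m_g^2/2H_c^2)\cG-\frac32m_g^2$, which is Eq.~\eqref{einstein}. The Stueckelberg equations hold by Theorem 1, and the matter equations involve only $g$.

For the last statement take $\chi=1/\xi$ constant, so that $S=\xi$, $\cG=-3H_c^2\xi^2$ and $8\pi GT=-F(\xi)$. Einstein equations with fixed constants require $3H_c^2\xi^2+\Lambda=(G_m/G)F(\xi)$ for all $\xi>0$. This forces $\beta_1=\beta_3=0$. \hfill$\square$

\medskip
At the excluded mass $m_g^2=2H_c^2$, Eq.~\eqref{alg} gives $8\pi GT^\mu{}_\nu=-3H_c^2\delta^\mu_\nu$ for \emph{every} $\chi$. With this vacuum energy the theory is the partially massless candidate of Ref.~\cite{dRRP}. Equation \eqref{ea} is the linear gauge transformation of Ref.~\cite{dRHRT}, and we see that its orbit through de Sitter space consists of exact solutions at finite amplitude. This holds even though the theory has no nonlinear gauge symmetry \cite{dRHRT,DSW}.

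In particular, let $\chi-1$ be nonzero, $C^2$-small and compactly supported. The solution is de Sitter outside a compact set. It is not de Sitter everywhere, because $S=1$ would force $\chi=1$. Cauchy data in that theory therefore do not determine even the geometry of $g$.

\subsection{When the matter is a perfect fluid}

Let the parameters be arbitrary again. Suppose that $g$ is conformally flat, and that in an orthonormal frame
\begin{equation}
\cG^a{}_b={\rm diag}(-\rho_*,p_*,p_*,p_*),\qquad \rho_*>0,\qquad \rho_*+3p_*<0 .\label{cf}
\end{equation}
Define $\xi>0$, $c>0$ and $S$ by
\begin{equation}
\rho_*=3H_c^2\xi^2,\qquad p_*=-H_c^2\xi^2(1+2c),\qquad S={\rm diag}(c\xi,\xi,\xi,\xi).\label{iso}
\end{equation}
Both sides of Eq.~\eqref{gauss} then have zero Weyl part and the same Einstein tensor, so they are equal. Theorem 1 gives the following result.

\medskip
\noindent\textbf{Corollary.} \emph{For all parameter values, every conformally flat metric satisfying Eq.~\eqref{cf} solves massive gravity with a perfect fluid given by}
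\begin{equation}
8\pi G\rho=F(\xi),\qquad 8\pi G(\rho+p)=\tfrac13(1-c)\,\xi F'(\xi).\label{fluid}
\end{equation}

Stephani \cite{Stephani} found all conformally flat perfect fluids. They are the generalized interior Schwarzschild metrics and the Stephani universes, and the latter generically have no Killing vector. For an FLRW metric, the inequality $\rho_*+3p_*<0$ is the acceleration that Ref.~\cite{LN1} showed to be necessary on the normal branch. The Corollary thus contains all normal-branch FLRW solutions, of every spatial curvature.

\section{Limits of the equivalence}

In this section $\alpha_3=-1/2$, $\alpha_4=1/8$ and $m_g^2\ne2H_c^2$. By a \emph{common solution} we mean a pair $(g,f)$ that satisfies both Eq.~\eqref{field} and Eq.~\eqref{einstein} with the same $T$. Subtracting the two equations shows that a common solution obeys Eq.~\eqref{GY}. This is only a contraction of Eq.~\eqref{gauss}, so it does not obviously place the solution in the Gauss sector.

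Let the matter be a perfect fluid with velocity $u$ and $\rho+p\neq0$. No equation of state is assumed. A dot denotes the derivative along $u$, and $D_i$ the covariant derivative orthogonal to $u$. In a frame with $e_0=u$ we write
\begin{equation}
\pi^i\equiv\omega^i{}_0=a_ie^0+B_{ij}e^j,\qquad B_{ij}=h\delta_{ij}+\sigma_{ij}+\varpi_{ij}.
\end{equation}
Here $a$ is the acceleration, $\theta=3h$ the expansion, $\sigma$ the shear and $\varpi$ the vorticity. Norms are sums of squared components.

\medskip
\noindent\textbf{Theorem 3.} \emph{For such a common solution, the following are equivalent: (a) it lies in the Gauss sector; (b) $g$ is conformally flat; (c) $\sigma=0$; (d) $D_i\rho=0$. They all hold under either of the following hypotheses.}
\begin{enumerate}
\item[(I)] \emph{The flow is irrotational, and $\rho$ attains a maximum or a minimum on each connected hypersurface orthogonal to $u$. This is automatic if these hypersurfaces are compact.}
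\item[(II)] \emph{The connected components of the level sets of $\rho$ are compact, $\dot\rho\neq0$, and}
\begin{equation}
|D\rho|+3|Dp|\le|\dot\rho| .\label{bound}
\end{equation}
\end{enumerate}

Hypothesis (II) allows vorticity. Inequality \eqref{bound} holds strictly for an expanding FLRW model, so it survives any $C^1$-small perturbation of the fluid on a compact region. For dust it says only that $\nabla\rho$ is not spacelike.

\subsection{The two connections}

By Eqs.~\eqref{einstein} and \eqref{GY}, $Y_2$ has the eigenspaces $\mathbb Ru$ and $u^\perp$, with distinct eigenvalues. Since $S$ commutes with $Y_2$, it is diagonal in an orthonormal frame with $e_0=u$, with eigenvalues $s_a>0$. The difference of the first two spatial eigenvalues of $Y_2$ is $(s_2-s_1)(s_0+s_3)$, and similarly for the other pairs. Hence $s_1=s_2=s_3$, and Eq.~\eqref{iso} holds with $c\neq1$. Moreover $\rho$ is a function of $\xi$ with nonzero derivative.

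Put $v_i=D_i\ln\xi$. The contracted Bianchi identities give
\begin{equation}
\dot\xi/\xi=(c-1)h,\qquad D_ic=-(c-1)a_i-(2c+1)v_i .\label{bianchi}
\end{equation}
The coframe of $f$ is $f^0=c\xi e^0$, $f^i=\xi e^i$. Write its connection as $\omega_f{}^i{}_0=\pi'^i=a'_ie^0+B'_{ij}e^j$ and $\omega_f^{ij}=\omega^{ij}+\Omega^{ij}$. The structure equations for $f^0$ and $f^i$ are
\begin{gather*}
a'=c\,[a+D\ln(c\xi)],\qquad B'_{[ij]}=c\,\varpi_{ij},\\
d\ln\xi\wedge e^i+(c\pi'^i-\pi^i)\wedge e^0+\Omega^{ij}\wedge e^j=0 .
\end{gather*}
With Eq.~\eqref{bianchi}, their solution is
\begin{equation}
\begin{gathered}
a'=a-(1+c)v,\qquad B'=h+\sigma/c+c\varpi,\\
\Omega^{ij}=v_je^i-v_ie^j+(c^2-1)\varpi_{ij}e^0 .
\end{gathered}\label{conn}
\end{equation}
Thus $\omega_f=\omega$ if and only if $\sigma=\varpi=v=0$.

\subsection{Three identities}

Write $\vol=e^1\wedge e^2\wedge e^3$ and $*w=\frac12\epsilon_{ijk}w_ie^j\wedge e^k$. Let $\hat\cD$ be the covariant exterior derivative of $\omega^{ij}$, so that $\hat\cD e^i=-\pi^i\wedge e^0$. Since $R_f^{ab}=H_c^2f^a\wedge f^b$, the $u$-component of Eq.~\eqref{GY} is $\epsilon_{ijk}e^i\wedge(R_f^{jk}-R^{jk})=0$, where
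\[
R_f^{jk}-R^{jk}=\hat\cD\Omega^{jk}+\Omega^{jl}\wedge\Omega^{lk}+\pi'^j\wedge\pi'^k-\pi^j\wedge\pi^k .
\]
The globally defined two-form
\[
\Theta=\epsilon_{ijk}e^i\wedge\Omega^{jk}=4*\!v+(c^2-1)\epsilon_{ijk}\varpi_{jk}\,e^i\wedge e^0
\]
therefore satisfies
\begin{equation}
d\Theta=\epsilon_{ijk}\Big[-\pi^i\wedge e^0\wedge\Omega^{jk}+e^i\wedge\big(\Omega^{jl}\wedge\Omega^{lk}+\pi'^j\wedge\pi'^k-\pi^j\wedge\pi^k\big)\Big].
\end{equation}
With Eq.~\eqref{conn}, the four terms on the right are, in order,
\begin{align*}
&2e^0\wedge*[(\theta-B)v],\\
&-2|v|^2\,\vol-2(c^2-1)\,e^0\wedge*(\varpi v),\\
&(\theta^2-{\rm tr}B'^2)\,\vol+2e^0\wedge*[(\theta-B')a'],\\
&-(\theta^2-{\rm tr}B^2)\,\vol-2e^0\wedge*[(\theta-B)a].
\end{align*}
Hence $d\Theta=P\,\vol+e^0\wedge*\Phi$, with
\begin{align}
P&=-2|v|^2+(1-c^{-2})|\sigma|^2+(c^2-1)|\varpi|^2,\label{P}\\
v\cdot\Phi&=-4ch|v|^2+\frac2c\,\sigma(v,v)-2(c-1)\,v\cdot\Big(\varpi-\frac\sigma c\Big)a .\label{Phi}
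\end{align}
We can also differentiate $\Theta$ directly. Modulo $e^0$ we have $de^0=\varpi_{ij}e^i\wedge e^j$, and so $P=4D\cdot v-2(c^2-1)|\varpi|^2$. This gives the first identity,
\begin{equation}
4D\cdot v+2|v|^2=(1-c^{-2})|\sigma|^2+3(c^2-1)|\varpi|^2 .\label{H}
\end{equation}

Next we compare the two Raychaudhuri equations. For $g$,
\[
-3H_c^2c\xi^2=\nabla\cdot a-\dot\theta-\tfrac13\theta^2-|\sigma|^2+|\varpi|^2 .
\]
With respect to $f$, the same flow has expansion $\theta/\xi$, shear $\sigma/(c\xi)$, vorticity $c\varpi/\xi$ and acceleration vector $a'/(c\xi^2)$. Also $\sqrt{-f}=c\xi^4\sqrt{-g}$. Multiplying the equation for $f$ by $c\xi^2$ and using Eq.~\eqref{bianchi}, we get
\[
-3H_c^2c\xi^2=\nabla\cdot a'+2v\cdot a'-\dot\theta-\tfrac13\theta^2-|\sigma|^2/c+c^3|\varpi|^2 .
\]
Equation \eqref{bianchi} also gives $\nabla\cdot[(1+c)v]=(1+c)D\cdot v+2a\cdot v-(2c+1)|v|^2$. The difference of the two equations is therefore
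\begin{equation}
(1+c)D\cdot v+|v|^2=(1-c^{-1})|\sigma|^2+(c^3-1)|\varpi|^2 .\label{R}
\end{equation}
Eliminating $D\cdot v$ between Eqs.~\eqref{H} and \eqref{R} gives the second identity,
\begin{equation}
\frac{|\sigma|^2}{c^2}=|\varpi|^2+\frac{2|v|^2}{(c-1)^2}.\label{Q}
\end{equation}
It is the form taken here by the quadratic constraint of Ref.~\cite{DSW}.

Finally, let $\Sigma$ be a compact component of a level set of $\rho$ on which $\dot\rho\ne0$. On $\Sigma$ we have $(c-1)h\,e^0=-v_ie^i$, and $\vol$ is nowhere zero. Thus $d\Theta$ restricts to $[P-v\cdot\Phi/((c-1)h)]\,\vol$. By Eq.~\eqref{Q},
\[
P+\frac{4c|v|^2}{c-1}=2(1-c^{-2})|\sigma|^2 .
\]
Stokes' theorem then gives the third identity,
\begin{equation}
\int_\Sigma\left[2(1-c^{-2})|\sigma|^2-\frac{2\,\sigma(v,v)}{c(c-1)h}+\frac2h\,v\cdot\Big(\varpi-\frac\sigma c\Big)a\right]\vol=0 .\label{int}
\end{equation}

\subsection{Proof of Theorem 3}

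Statements (a) and (b) are equivalent by the argument after Eq.~\eqref{iso}. Statement (a) implies (c) by Eq.~\eqref{conn}, and (c) implies (d) by Eq.~\eqref{Q}. If (d) holds, then $v=0$. Both coefficients on the right of Eq.~\eqref{H} have the sign of $c-1$, so $\sigma=\varpi=0$. Then $\omega_f=\omega$, which is (a).

Assume (I). With $\varpi=0$, Eqs.~\eqref{H} and \eqref{Q} give, on each orthogonal hypersurface,
\[
D^2\ln\xi-\frac{v}{c-1}\cdot D\ln\xi=0 .
\]
This is an elliptic equation for $\ln\xi$ with no zeroth-order term. By Hopf's strong maximum principle, a solution that attains an extremum is constant. This proves (d).

Assume (II). Equation \eqref{Q} gives
\[
|v|\le\frac{|c-1|\,|\sigma|}{\sqrt2\,c},\qquad \Big|\varpi-\frac\sigma c\Big|\le\frac{\sqrt2\,|\sigma|}{c}.
\]
Equation \eqref{bianchi} and the fluid equations give
\[
\frac{|v|}{|(c-1)h|}=\frac{|D\rho|}{|\dot\rho|},\qquad \frac{|a|}{|h|}=\frac{3|Dp|}{|\dot\rho|}.
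\]
The integrand of Eq.~\eqref{int}, divided by $c-1$, is therefore at least
\[
\frac{2|\sigma|^2}{c^2}\left[1+c-\frac{|D\rho|+3|Dp|}{|\dot\rho|}\right]\ \ge\ \frac{2|\sigma|^2}{c}.
\]
The sign of $c-1$ is constant on $\Sigma$, so $\sigma=0$ there. Every point lies on such a $\Sigma$, which proves (c). \hfill$\square$

\medskip
Under (I) or (II), the perfect fluid spacetimes shared by the two theories are thus exactly those of the Corollary. If in addition $p=p(\rho)$, then $a=0$ as well, and the metric is locally FLRW. In these classes an inhomogeneous common solution requires a non-barotropic fluid.

\section{A singularity-free universe without symmetry}

Let the parameters be arbitrary, subject to one assumption: $F$ has a root $\xi_0>0$ with $F'(\xi_0)<0$. This root is a de Sitter vacuum obeying the strict Higuchi bound. As $m_g/H_c\to\infty$, $F/m_g^2$ tends to a polynomial that vanishes at $\xi=1$ with slope $-3$. The assumption therefore holds for every $(\alpha_3,\alpha_4)$ once $m_g/H_c$ is large. For $\alpha_3=-1/2$, $\alpha_4=1/8$ it holds exactly when $m_g^2>2H_c^2$, that is, when $G_m<0$.

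On $\mathbb R\times S^3$ use a time $t$ and a unit vector $y\in\mathbb R^4$, and put $x={\rm sech}\,t$. For small $\eta,\varepsilon>0$, let $\xi(x)$ be the root near $\xi_0$ of $F(\xi)=\eta x^4$. Define
\begin{equation}
\begin{gathered}
w=\varepsilon(x,x^2,x^3,x^4),\qquad \gamma=\sqrt{1+|w|^2},\\
V=H_c\,\xi x\,(\gamma+w\cdot y),\qquad L=x\,\partial_x\ln V,
\end{gathered}
\end{equation}
and
\begin{equation}
g=-N^2dt^2+V^{-2}d\Omega_3^2,\qquad N=\frac{L}{H_c\xi}.\label{example}
\end{equation}
We have $L=1+O(\varepsilon+\eta)$ uniformly, and we take $\varepsilon,\eta$ small enough that $|L-1|<1/4$ and $F'(\xi)<0$ throughout.

\medskip
\noindent\textbf{Theorem 4.} \emph{The metric \eqref{example} solves massive gravity with a perfect fluid satisfying $0<p<\rho$. It is timelike and null geodesically complete, and it has no nonzero Killing vector on any open set. The eigenvalues of $S$ are bounded above and away from zero.}

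\medskip
\noindent\emph{Proof.} The metric is a Stephani universe, as we now check. Each slice has constant curvature $H_c^2\xi^2x^2$ and is umbilic, with uniform expansion rate
\[
h=-N^{-1}\partial_t\ln V=H_c\xi\tanh t .
\]
The lapse is an affine function of $y$ divided by $V$. Such a function has a pure-trace Hessian in the metric $V^{-2}d\Omega_3^2$. By the Gauss, Codazzi and Ricci equations, the Riemann tensor is then isotropic about the normal $u$. Hence $g$ is conformally flat, and its Einstein tensor has perfect fluid form with
\[
\rho_*=3(h^2+H_c^2\xi^2x^2)=3H_c^2\xi^2 .
\]

Define $c$ by Eq.~\eqref{iso}. The Bianchi identity $\dot\xi/\xi=(c-1)h$ gives, at $t=0$ by continuity,
\[
c-1=-\frac{x\,\partial_x\ln\xi}{L}=-\frac{4\eta x^4}{L\,\xi F'(\xi)}>0 .
\]
So $S$ has the stated bounds, and the Corollary applies. The Stueckelberg fields exist globally because $\mathbb R\times S^3$ is simply connected. Equation \eqref{fluid} gives
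\begin{equation}
8\pi G\rho=\eta x^4,\qquad \frac p\rho=\frac4{3L}-1\in\Big(\frac1{15},\frac79\Big).
\end{equation}

For completeness, take a future-directed causal geodesic with affine parameter $\lambda$. Let $E$ and $q$ be its energy and momentum relative to $u$, so that $|q|\le E$. Then
\[
\frac{dt}{d\lambda}=\frac EN,\qquad \frac{dE}{d\lambda}=-h|q|^2-E\,a\cdot q .
\]
For $t\ge0$ we have $h\ge0$, and so
\[
\frac{d\ln E}{dt}\le N|a|=V\,|\nabla_{S^3}N|\le{\rm const}\cdot{\rm sech}\,t .
\]
On a bounded range of $t$, $d\ln E/dt$ is bounded. Hence $E$ is bounded to the future, and so is $dt/d\lambda$. On a finite range of $\lambda$ the geodesic stays in a compact subset of the tangent bundle, so it can be extended. Past completeness follows from the symmetry $t\to-t$.

Now let $Z$ be a Killing vector on a connected open set. It suffices to show that $Z$ vanishes on a small product neighbourhood avoiding $t=0$. Since $Z$ preserves the Einstein tensor, it preserves $u$ and $\xi$, and hence $t$ and $N$. It is therefore a $t$-independent vector field on part of $S^3$.

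Being Killing for every slice, $Z$ satisfies $\mathcal L_Zd\Omega_3^2=2\psi\,d\Omega_3^2$ and $Z(V)=\psi V$, with $\psi$ independent of $t$. The analytic functions $\gamma,x,x^2,x^3,x^4$ are linearly independent on every interval, since only $\gamma$ is nonzero at $x=0$. The equation $Z(V)=\psi V$ is linear in $V$, so it holds separately for the functions $1,y^1,\dots,y^4$. The first gives $\psi=0$, and the others give $Z=0$. \hfill$\square$

\medskip
For $\varepsilon=0$ the solution is an FLRW bounce of the kind found in Ref.~\cite{LN2}. For $\varepsilon>0$ the fluid cannot be a single-component one, because that would require a Stephani universe to have symmetry \cite{KQS}. It does have an equation of state depending on comoving labels. The conserved particle density $\nu=V^3$ is monotonic in $x$, so $\rho=\rho(\nu,y)$. One checks that $\nu\,\partial_\nu\rho=4\rho/(3L)=\rho+p$.

The stress tensor \eqref{alg} depends continuously on the second derivatives of $\chi$. Adding any $C^2$-small, compactly supported function to the support function of this solution therefore gives another exact solution. Its stress is in general anisotropic, and it still obeys the strict dominant and strong energy conditions.

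\section{Conclusions and outlook}

The normal-branch FLRW solutions of massive gravity on de Sitter belong to a sector described by one arbitrary function of four variables. In this sector the Stueckelberg equations are solved for all parameter values, and the field equations reduce to the algebraic relation \eqref{alg}. For $\alpha_3=-1/2$, $\alpha_4=1/8$, and only there, that relation is the Einstein equation with the constants of Ref.~\cite{PC}. For perfect fluids satisfying (I) or (II), the sector contains every solution on which the two theories agree. It also contains causally complete universes that have no symmetry and obey the usual energy conditions.

These results have three limits. First, the function $\chi$ fixes the stress tensor, so the sector does not solve the initial value problem for a prescribed equation of state. Second, we have not settled whether Theorem 3 holds locally, without (I) or (II). Third, we make no claim about stability. The solutions of Theorem 4 satisfy $F'<0$ at every point, but that criterion was derived for FLRW backgrounds \cite{FT}, and at the Einstein-equivalent parameters it requires $G_m<0$. Since the two spin connections coincide, the Gauss sector may be a convenient setting in which to extend the Higuchi bound to inhomogeneous universes.

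\end{document}
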